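\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\sD}{\mathsf D}
\newcommand{\sM}{\mathsf M}
\newcommand{\sh}{\mathsf h}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Shift Operators from the Spectrum of the $p$-Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nabla(s)=\partial_z-sB(z)$ be a Fuchsian pencil of arbitrary rank over $\Qb$. For quantum connections of Nakajima varieties, and more generally for pencils with a shift operator, the $p$-curvature is known to have the same spectrum as the Frobenius twist
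$$(s-s^p)\,B^{(1)}.$$
We prove the converse for pencils whose spectral curve is irreducible with at most nodes: if the two spectra agree for almost all $p$, then a rational shift operator exists in characteristic zero. In particular, the traces of the monodromy are Laurent polynomials in a root of $e^{2\pi i s}$. This is a local-global principle of Grothendieck--Katz type which assumes neither rigidity nor geometric origin. For an arbitrary reduced spectral curve, we show that the same hypothesis makes every term of the WKB expansion algebraic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Pencils and Shift Operators}
In the stable basis, the quantum connection of a Nakajima variety with isolated torus fixed points is linear in the equivariant parameters \cite{MO}. On a general line in the K\"ahler moduli space it takes the form
\begin{equation}\label{pencil}
\nabla(s)=\partial-sB(z),\qquad B(z)=\sum_{i=1}^r\frac{R_i}{z-a_i},\qquad \partial=\frac{d}{dz},
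\end{equation}
where $s$ scales all equivariant parameters simultaneously.

We call (\ref{pencil}) a \emph{Fuchsian pencil} if $a_i\in\Qb$ and the matrices $R_i\in\Mat_N(\Qb)$ are semisimple. We choose the coordinate so that $\infty$ is not a pole, that is, $\sum R_i=0$. The pencil is \emph{periodic} if, for some integer $m\geq1$, there is a \emph{shift operator} $\mathsf S\in GL_N(\Qb(s,z))$ with
\begin{equation}\label{shift}
\nabla(s+m)\circ\mathsf S=\mathsf S\circ\nabla(s).
\end{equation}
Up to rescaling of $s$, this is the definition of Etingof and Varchenko \cite{EV1}. Their examples include the KZ, Casimir and Dunkl connections. For quantum connections, shift operators come from counting sections of twisted bundles \cite{BMO,MO}.

\subsection{The Spectrum of the $p$-Curvature}
Reduce (\ref{pencil}) at a prime of a number field of definition, of residue characteristic $p$. The $p$-curvature $C_p(s)=\nabla(s)^p$ is a matrix of functions. We call the pencil \emph{isospectral} at this prime if
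\begin{equation}\label{law}
\det\big(y-C_p(s)\big)=\det\big(y-(s-s^p)B^{(1)}\big),
\end{equation}
where $B^{(1)}$ is obtained from $B$ by raising each entry to the power $p$.

Etingof and Varchenko proved that periodic pencils are isospectral at almost all primes \cite[Theorem 3.3]{EV2}. Koroteev and Smirnov \cite{KS} derived (\ref{law}) for Nakajima varieties from quantum $K$-theory at roots of unity. The formula also gives the spectrum of quantum Steenrod operations \cite{Lee}, and eigenvectors for connections of KZ type are studied in \cite{TV}.

These results go from characteristic zero to characteristic $p$. The opposite direction is the subject of the Grothendieck--Katz and Bombieri--Dwork conjectures, which motivate \cite{EV2,KS}. The known results in that direction typically assume some structure in advance, such as geometric origin \cite{Ka1,An}, rigidity or a related condition \cite{Ka2,EG}, or a solvable Galois group \cite{CC,An,Bo}. In this paper we ask what (\ref{law}) alone implies in characteristic zero.

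\subsection{The Spectral Curve}
Away from the poles, the \emph{spectral curve} $\Sigma$ is given by $\det(y-B(z))=0$, with the usual change of coordinate at $\infty$. Near $a_i$, each eigenvalue of $B$ is the sum of $\rho/(z-a_i)$ and a bounded function, where $\rho$ is an eigenvalue of $R_i$. Let $n_\rho$ be the multiplicity of $\rho$. We complete $\Sigma$ over $a_i$ by one chart for each $\rho$:
\begin{equation}\label{chart}
(z-a_i)^{N-n_\rho}\det\Big(\eta+\frac{\rho}{z-a_i}-B(z)\Big)=0,\qquad y=\eta+\frac{\rho}{z-a_i}.
\end{equation}
The pencil is \emph{nodal} if $\Sigma$ is reduced and irreducible and its singularities, if any, are ordinary double points. We then write $\theta$ for the function $y$ on $\Sigma$. For quantum connections, $\Sigma$ is described by the Bethe equations.

\subsection{The Converse Theorem}
Our main result is the implication (a)$\Rightarrow$(b) below.

\begin{Thm}\label{main}
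For a nodal Fuchsian pencil the following are equivalent.
\begin{enumerate}
\item[(a)] The pencil is isospectral at almost all primes.
\item[(b)] The pencil is periodic.
\item[(c)] For some $m\geq1$, the trace of the monodromy along every loop is a Laurent polynomial in $e^{2\pi is/m}$.
\end{enumerate}
\end{Thm}

The rank and the number of poles are arbitrary. It follows that (a) forces $\nabla(s)$ to have unipotent monodromy, and a nonzero rational solution, for every $s\in m\mathbb Z$. In rank two with rational residues, nilpotence of the $p$-curvature at all $s\in\mathbb F_p$ is enough. These consequences, and a version in several variables, are in Section \ref{conseq}.

The proof has two parts. The first needs no assumption on the singularities of $\Sigma$.

\begin{Thm}\label{wkbthm}
Suppose that $B$ has $N$ distinct eigenvalues and that the pencil is isospectral at almost all primes. Then $\nabla(s)$ has a formal fundamental solution
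$$
\Big(\sum_{j\geq0}\Psi_j(z)\,s^{-j}\Big)\diag\big(f_1(z)^s,\dots,f_N(z)^s\big)
$$
in which all $f_i$ and all entries of all $\Psi_j$ are algebraic functions.
\end{Thm}

The second part needs only one prime.

\begin{Thm}\label{oneprime}
Consider a nodal Fuchsian pencil such that a positive integer multiple of $\theta\,dz$ equals $df/f$, with $f$ rational on $\Sigma$. There is a number $p_0$, depending on the pencil, such that isospectrality at a single prime of characteristic $p>p_0$ implies periodicity.
\end{Thm}

We do not prove the converse for spectral curves that are reducible or have worse singularities. Remark \ref{limits} explains where the argument stops.

\subsection{The Intertwiner}
In characteristic $p$, equation (\ref{law}) gives an intertwiner between $\nabla(s)$ and $\nabla(s+h)$ for every integer $h$. Its poles may have order comparable with $p$, so it need not lift to characteristic zero. The obstruction to removing these poles lies in a generalized Jacobian, and by (\ref{law}) this Jacobian does not depend on $s$. We use here the Azumaya property of differential operators \cite{BMR} and the resulting spectral description of connections \cite{BB,Gr}. The plan of building an object modulo $p$ and lifting it by a degree bound comes from work of Kontsevich \cite{Ko} and Dodd \cite{Do}.

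The abelian part of the obstruction is a map from the $s$-line to an abelian variety. It is therefore constant, and in Section \ref{sec3} we show that it vanishes. This settles the case of smooth $\Sigma$.

What remains is a point $c_h$ of a torus over $\overline{\mathbb F}_p(s)$, which records the gluing at the nodes. In Section \ref{sec4} we attach to this torus polynomials of degree proportional to $p$, whose coefficients decay at $s=\infty$ like those of a theta series. In Section \ref{sec5} we deduce, by an interpolation determinant in the style of Laurent \cite{La}, that two of the points $c_0,\dots,c_{H-1}$ coincide, with $H$ independent of $p$. This step was suggested by the Bogomolov property of curves over function fields \cite{Zh}.

\subsection{Example $X=T^*\PP^1$}
Let $u,\hbar$ be nonzero integers with $\hbar\neq\pm2u$. In a coordinate with a pole at $\infty$, the quantum connection of $T^*\PP^1$ is given, up to normalization, by
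$$
B(z)=\frac1z\begin{pmatrix}u&\hbar\\0&-u\end{pmatrix}+\frac{\hbar}{1-z}\begin{pmatrix}1&1\\1&1\end{pmatrix}.
$$
Put $x=z\theta$. The spectral curve is smooth and is given by the Bethe equation
$$
(x-u)(x+u)=z\,(x+\hbar-u)(x+\hbar+u).
$$
We have $\theta\,dz=df/f$ with
$$
f=(x-u)^{u}(x+u)^{-u}(x+\hbar-u)^{\hbar-u}(x+\hbar+u)^{\hbar+u}.
$$
This pencil is periodic and rigid. Its pullback by a general rational map of degree $d\geq2$ is periodic and not rigid. The spectral curve of the pullback is irreducible and has $2d-2$ nodes, one over each ramification point.

\section{Asymptotics of Solutions at Large $s$}\label{sec2}

Throughout, $\epsilon=1/s$ and a prime denotes $\partial$. The letter $\kappa$ denotes positive integers which depend only on the pencil and may change from line to line.

\subsection{Formal diagonalization}
Suppose that the eigenvalues $\theta_i$ of $B$ are distinct. Over the splitting field write $B=P\Lambda P^{-1}$, with $\Lambda=\diag(\theta_i)$.

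\begin{Lem}\label{wkb}
There are series $\Phi=P\sum_{j\geq0}U_j\epsilon^j$ and $W=\sum_{j\geq0}W_j\epsilon^j$ over the splitting field, with $U_0=1$ and $W$ diagonal, such that
$$\nabla(s)\circ\Phi=\Phi\circ(\partial-s\Lambda-W).$$
Both series can be reduced modulo all large $p$. At a place over a finite value of $z$, the coefficient of $\epsilon^j$ in $\Phi^{\pm1}$ has a pole of order at most $\kappa(j+1)$, both before and after reduction.
\end{Lem}

\begin{proof}
This is the usual WKB recursion. We take $U_j$ with zero diagonal for $j>0$ and solve
$$
[\Lambda,U_{j+1}]=U_j'+P^{-1}P'\,U_j+\sum_{i=0}^jU_iW_{j-i}.
$$
The diagonal part determines $W_j$, and the remaining part determines $U_{j+1}$. We divide only by the differences $\theta_i-\theta_l$, and never by integers, so the recursion commutes with reduction.

Normalize orders so that $z-z_0$ has order one. Ramification is tame for large $p$, so $\partial$ raises the order of a pole by at most one. Let $\kappa$ bound the poles of $P^{\pm1}$, $P^{-1}P'$ and $(\theta_i-\theta_l)^{-1}$. By induction, the poles of $U_j$ and $W_j$ have order at most $2\kappa j$ and $2\kappa j+\kappa$ respectively. The bound for $\Phi^{\pm1}$ follows.
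\end{proof}

In characteristic $p$, the $p$-curvature of a scalar operator $\partial-w$ is $-w^p-\partial^{p-1}w$. Hence
\begin{equation}\label{diagcurv}
\Phi^{-1}C_p(s)\,\Phi=-s^p\Lambda^p-s\,\partial^{p-1}\Lambda-W^p-\partial^{p-1}W.
\end{equation}
If (\ref{law}) holds, we can match the eigenvalues by their leading terms, and we obtain
\begin{equation}\label{exactdiag}
C_p(s)=(s-s^p)\,\Phi\Lambda^p\Phi^{-1}.
\end{equation}

\subsection{Proof of Theorem \ref{wkbthm}}
Comparing (\ref{diagcurv}) with (\ref{exactdiag}) gives
$$
\Lambda^p+\partial^{p-1}\Lambda=0,\qquad W_0^p+\partial^{p-1}W_0=0,\qquad \partial^{p-1}W_j=0\quad(0<j<p).
$$
Thus each of the connections
$$
\partial-\Lambda,\qquad\partial-W_0,\qquad\partial-\begin{pmatrix}0&W_j\\0&0\end{pmatrix}\quad(j>0),
$$
defined on the curve of the splitting field, has zero $p$-curvature at almost all primes. We now apply the theorem of Chudnovsky--Chudnovsky, Andr\'e and Bost \cite{CC,An}, \cite[Theorem 2.9]{Bo}: a connection on a curve over a number field, with solvable differential Galois group and zero $p$-curvature at almost all primes, has a basis of algebraic solutions. It shows that $\exp\int\Lambda$, $\exp\int W_0$ and $\int W_j$ for $j>0$ are algebraic. The required solution is $\Phi\exp\int(s\Lambda+W)$. \qed

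\subsection{Irreducibility}
\begin{Lem}\label{irred}
Let $k$ be algebraically closed, and let the characteristic polynomial of $B$ be irreducible over $k(z)$. Then $\nabla(s)$ is irreducible on $K'(z)^N$ for every field $K'\supset k(s)$.
\end{Lem}

\begin{proof}
Extend the valuation at $s=\infty$ to $K'$, with residue field $k'$, and then to the Gauss valuation of $K'(z)$. A subspace stable under $\epsilon\partial-B$ reduces to a $B$-stable subspace of $k'(z)^N$ of the same dimension. The characteristic polynomial remains irreducible over $k'(z)$, so this dimension is $0$ or $N$.
\end{proof}

\section{The Intertwiner in Characteristic $p$}\label{sec3}

\subsection{Setup}
From here until the end of the proof of Theorem \ref{oneprime}, the pencil is as in that theorem. Replacing $B$ by an integer multiple preserves (\ref{law}). We may therefore assume that
$$\theta\,dz=df/f$$
and that the $R_i$ have integer eigenvalues. We also choose the coordinate so that no node lies over $\infty$.

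Fix a prime at which (\ref{law}) holds, with $p$ large. In particular, we require that the poles stay distinct, that the distinct eigenvalues of each $R_i$ stay distinct, and that the nodal curve $\Sigma$ and the function $f$ have good reduction. Put
$$
k=\overline{\mathbb F}_p,\qquad K=k(s),\qquad \varpi=s-s^p,\qquad \cF=k(z,\theta).
$$
Let $\Sigma^{(1)}$ be the Frobenius twist of $\Sigma$, and let $Y$ be its normalization. Thus $k(Y)=\cF^p=k(z^p,\theta^p)$. Put $L=K(Y)$.

For $h\in\mathbb Z$, let $V_h$ be $K(z)^N$ with the connection $\nabla(s+h)$. The element $\varpi$ is invariant under $s\mapsto s+h$. By (\ref{law}), the field $L$ acts on $V_h$ by horizontal endomorphisms, with $\theta^p$ acting as $C_p(s+h)/\varpi$. Horizontal maps between the $V_h$ commute with this action.

The Weyl algebra $K[z]\langle\partial\rangle$ is Azumaya of rank $p^2$ over $K[z^p,\partial^p]$, see \cite{BMR}. Its specialization at $\partial^p=\varpi\theta^p$ is a central simple $L$-algebra, and each $V_h$ is a module over it of dimension $p$. Therefore all $V_h$ are isomorphic, and an isomorphism is unique up to $L^\times$.

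\subsection{Admissible lattices}
A \emph{lattice} in $V_h$ is a vector bundle on $\PP^1_K$ with generic fiber $V_h$. A hat denotes completion at a closed point $z_0$. Each point of $Y$ over $a_i$ belongs to exactly one chart (\ref{chart}), so it is labeled by an eigenvalue $\rho$ of $R_i$. The idempotents of $\widehat L$ give a decomposition $\widehat V_h=\bigoplus_\rho\widehat V_h^\rho$ at $a_i$.

We call a lattice $E$ \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item The connection is regular on $E$ away from the $a_i$.
\item At $a_i$ we have $\widehat E=\bigoplus_\rho\widehat E^\rho$, where $\widehat E^\rho\subset\widehat V_h^\rho$ is stable under
\begin{equation}\label{twisted}
\nabla(s+h)+\frac{s\rho}{z-a_i}.
\end{equation}
\end{itemize}

\begin{Lem}\label{morita}
Let $S$ be the product of the completed local rings of $\Sigma^{(1)}_K$ over $z_0$. The completions at $z_0$ of admissible lattices correspond bijectively to the fractional ideals of $S$. The bijection preserves inclusions and commutes with $\widehat L^\times$. Codimensions of lattices are $p$ times the codimensions of the corresponding ideals.
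\end{Lem}

\begin{proof}
The $p$-th power of (\ref{twisted}) is $\varpi\eta^p$, with $\eta$ as in (\ref{chart}). So at every point, including the poles, an admissible completion is a module over an Azumaya algebra of rank $p^2$ over $S$. The residue fields of $S$ are finite extensions of $k(s)$, and their Brauer groups vanish by Tsen's theorem. As $S$ is complete, the algebra is $\Mat_p(S)$. The statement follows by Morita equivalence.
\end{proof}

At a smooth point all fractional ideals are principal. At a node, let $\mathfrak m$ be the maximal ideal and $\widetilde S$ the normalization, so that $\widetilde S/\mathfrak m=K\oplus K$. A fractional ideal $I$ with $\widetilde SI=\widetilde S$ contains $\mathfrak mI=\mathfrak m$. Hence either $I=\widetilde S$, or $I/\mathfrak m$ is a line different from the two axes. In the second case we call the node \emph{essential} for the lattice.

For an admissible lattice $E$, let $E^+$ be the lattice it generates under $\cO_Y$. Number the essential nodes $\nu=1,\dots,b$, and let $z_\nu\in k$ be their images on the line. Let $E^-\subset E$ be the lattice obtained from $E^+$ by multiplying by $\mathfrak m$ at these nodes. Lemma \ref{morita} gives the following description.

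\begin{enumerate}
\item The $\cO_Y$-stable admissible lattices are the lattices $E^+(D)$, where $D$ is a divisor on $Y_K$. Their degrees are $\deg E+bp+p\deg D$. Near $z_\nu$ we have $(z-z_\nu)^pE^+\subset E^-$.
\item We have $E^+/E^-=\bigoplus_\nu(Q_\nu'\oplus Q_\nu'')$, where the summands have dimension $p$ and correspond to the two branches at $\nu$. The subspace $E/E^-$ is the sum of the graphs of isomorphisms $\iota_\nu:Q''_\nu\to Q'_\nu$.
\item For $c\in(\PP^1)^b$, the graphs of $c_\nu\iota_\nu$ define an admissible lattice $E[c]$ of degree $\deg E$. The admissible lattices with the same $E^+$ and the same essential nodes as $E$ are exactly the $E[c]$ with $c\in(K^\times)^b$.
\end{enumerate}

\subsection{The lattices $E_h$}\label{Eh}
The operator
$$(z-a_i)^pC_p(s)=\big((z-a_i)\nabla(s)\big)^p-(z-a_i)\nabla(s)$$
preserves the standard lattice $K[[z-a_i]]^N$, and its value at $a_i$ is $\varpi R_i$. By Hensel's lemma, the projectors $\pi_\rho(s)$ onto $\widehat V_0^\rho$ preserve this lattice, and their values at $a_i$ are the spectral projectors of $R_i$. On the image of $\pi_\rho(s)$, the residue of $\nabla(s)$ is the scalar $-s\rho$.

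Let $E_h\subset V_h$ be the lattice which equals $\cO^N$ away from the poles, and whose completion at $a_i$ is
$$
\bigoplus_\rho\,(z-a_i)^{h\rho}\,\pi_\rho(s+h)\,K[[z-a_i]]^N .
$$
It is admissible, of degree $-h\sum\tr R_i=0$. It is obtained from $E:=E_0=\cO^N$ by substituting $s+h$ for $s$ and rescaling the blocks. Consequently, all $E_h$ have the same essential nodes.

The projectors $\pi_\rho$ also exist in characteristic zero, because the differences $s(\rho-\rho')$ with $\rho\neq\rho'$ are not integers. In either characteristic their Taylor coefficients are determined by $\pi^2=\pi$ and $\pi'=s[B,\pi]$, with divisions only by $j-s(\rho-\rho')$. So for fixed $h$ and large $p$, the lattice $E_h$ is the reduction of a fixed lattice over $\Qb(s)$.

\subsection{The abelian part of the obstruction}
Let $|\cdot|$ be the absolute value of $K$ with $\log|x|=\deg_sx$. Its valuation ring is $\mathfrak o=k[\epsilon]_{(\epsilon)}$. We extend it to $K(z)$ and $L$ by the Gauss norm, and to vectors and matrices by taking the maximum. A bar denotes reduction at $\epsilon=0$.

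We identify $\cF$ with the commutant $k(z)[B]$ of $B$. The matrix $C_p/\varpi$ reduces to $B^p$. Therefore the matrix of an element $\ell\in L$ has norm $|\ell|$, and if $|\ell|=1$ it reduces to $\bar\ell\in k(Y)\subset\cF$.

\begin{Prop}\label{abelian}
For large $p$ there is a horizontal isomorphism $G:V_0\to V_1$ with $G(E_0^+)=E_1^+$.
\end{Prop}

\begin{proof}
For a horizontal isomorphism $G:V_0\to V_h$, write $G^{-1}E_h^+=E_0^+(D)$. Then $\deg D=0$, and the class $\delta_h$ of $D$ does not depend on $G$. This class is a map from the $s$-line to the Jacobian of $Y$, so it is constant.

If $G(s)$ maps $V_0$ to $V_1$, then $G(s+h)$ maps $V_h$ to $V_{h+1}$. It compares $E^+_h$ with $E_{h+1}^+$ by the translate of the same divisor. Hence $\delta_h=h\delta_1$. Moreover, $V_p=V_0$ and $E_p^+=f^pE_0^+$, because $f/(z-a_i)^\rho$ is a unit at the points labeled $\rho$, and $f$ is a unit away from the poles. So $p\delta_1=0$. It now suffices to bound the number of distinct classes among $\delta_0,\dots,\delta_{p-1}$ independently of $p$.

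Let $0\leq h<p$, and scale $G:V_0\to V_h$ so that $|G|=1$. From
$$G'=(s+h)BG-sGB$$
we see that $\bar G$ commutes with $B$, so $\bar G=g\in\cF^\times$. The same equation gives $\tr(B^jG')=h\tr(B^{j+1}G)$ for all $j$. After reduction, this says that $\theta^j(g'-h\theta g)$ has trace zero over $k(z)$ for all $j$. Thus $g'=h\theta g$, and $g\in f^h\cF^p$. Multiplying $G$ by an element of $k(Y)$, we arrange that $\bar G=f^h$. The class $\delta_h$ is represented by the specialization $\bar D$ of $D$ at $\epsilon=0$.

Fix $z_0\in\PP^1(k)$, with local coordinate $\zeta$. The semilocal ring of $Y\times\operatorname{Spec}\mathfrak o$ at the closed points over $z_0$ is factorial. So there is $\ell\in L$, with $|\ell|=1$, which is an equation of the closure of $D$ at these points. The map $G\ell^{-1}$ identifies $E_0^+$ with $E_h^+$ at all points of $\PP^1_K$ that specialize to $z_0$.

Both lattices are standard at these points, except possibly at $z_0$ itself. There they lie between $\zeta^{\kappa p}\cO^N$ and $\zeta^{-\kappa p}\cO^N$. Hence the matrices $\zeta^{2\kappa p}(G\ell^{-1})^{\pm1}$ have no pole along any curve through the point $(z_0,\epsilon=0)$ of $\PP^1_{\mathfrak o}$, and so they are regular at this point. We reduce them and take eigenvalues. It follows that the order of $f^h/\bar\ell$ at each place of $\cF$ over $z_0$ is at most $\kappa p$ in absolute value.

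The order of $\bar\ell$ in $\cF$ is $p$ times the corresponding coefficient of $\bar D$. Thus these coefficients are bounded by $\kappa$. If $z_0$ is neither a pole nor the image of a node, the same argument works without the power of $\zeta$, and the coefficients vanish. So the number of possibilities for $\bar D$ is bounded.
\end{proof}

\begin{Cor}\label{points}
For each $h\geq0$ there is $c_h\in(K^\times)^b$, with $|c_{h,\nu}|=1$ for all $\nu$, such that $E_h\cong E[c_h]$ as bundles with connection.
\end{Cor}

\begin{proof}
The map $G_h=G(s+h-1)\cdots G(s)$ sends $E_0^+$ to $E_h^+$. Hence $G_h^{-1}E_h=E[c_h]$, and
$$c_h(s)=c_1(s)\,c_1(s+1)\cdots c_1(s+h-1).$$
In particular $|c_{h,\nu}|=|c_{1,\nu}|^h$. The element $G_p\in L$ has the same divisor as $f^p$, so it is a scalar multiple of $f^p$. Thus $G_p^{-1}E_p$ is obtained locally from $E$ by multiplying by units defined over $k$. It follows that $c_p\in(k^\times)^b$, and so $|c_{1,\nu}|=1$.
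\end{proof}

\section{Tau Functions}\label{sec4}

In this section we assume $b\geq1$ and study the family $E[c]$.

\subsection{Construction}
We encode connections by representations of a Kronecker quiver, following the idea of \'Alvarez-C\'onsul and King \cite{AK}. Put
$$
a(z)=\prod_i(z-a_i),\qquad n=N^2r^2,\qquad w_0=N(n+1),\qquad w_1=N(n+r+1).
$$
The twist $F(n)$ of a bundle $F$ allows poles of order $n$ at $\infty$. A collection of linear maps $M_0\to M_1$ between spaces of dimensions $w_0,w_1$ is \emph{semistable} if $\dim U'/w_1\geq\dim U/w_0$ whenever all the maps send $U$ into $U'$.

\begin{Lem}\label{kron}
Let $F$ be a bundle of rank $N$ and degree zero on $\PP^1$ over an algebraically closed field. Let $\sD:F\to F(r)$ satisfy $\sD(\varphi e)=\varphi\,\sD e+\lambda a\varphi'e$ for a constant $\lambda$, possibly zero. Suppose that $\sD$ is irreducible on the generic fiber. Then $F=\bigoplus\cO(d_l)$ with $|d_l|\leq Nr$, and the maps
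\begin{equation}\label{arrows}
1,z,\dots,z^r,\sD:\quad M_0=H^0(F(n))\longrightarrow M_1=H^0(F(n+r))
\end{equation}
form a semistable collection.
\end{Lem}

\begin{proof}
Order the $d_l$ decreasingly. If $d_l-d_{l+1}>r$, then the first $l$ summands span an invariant subspace. This proves the bound on $d_l$, and shows that $\dim M_j=w_j$.

Let $U\subset M_0$ span a subspace of dimension $e>0$ in the generic fiber. We must show that
$$(n+1)(\dim U'-\dim U)\geq r\dim U.$$
The dimension of $U+zU+\dots+z^jU$ is at least $e(j+1)$, and its increments in $j$ are nonincreasing. So each increment is at least $e$, and $\dim U'\geq\dim U+er$. This settles the case $e=N$.

If $e<N$, then $\sD U$ is not contained in the span of $U$, so $\dim U'\geq\dim U+er+1$. On the other hand, $\dim U\leq e(n+1+Nr)$. The inequality follows from the choice of $n$.
\end{proof}

By \cite{Ki}, a collection is semistable exactly when some homogeneous $SL_{w_0}\times SL_{w_1}$-invariant of positive degree does not vanish on it. Fix finitely many invariants $\Theta_i$, with integer coefficients and of a common degree $d$, whose common zeros over $\Qb$ are the collections that are not semistable. Both conditions are constructible over $\mathbb Z$, so they are also equivalent in all large characteristics. Put
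$$\mu=d/w_0-d/w_1.$$
This is a positive integer independent of $p$.

By Lemma \ref{irred}, Lemma \ref{kron} applies to $E[c]$ and $\sD=\epsilon a\nabla(s)$ at every geometric point $c$ of $(\PP^1_K)^b$. So the $\Theta_i$ are sections without common zeros of the line bundle
$$(\det M_0)^{-d/w_0}\otimes(\det M_1)^{d/w_1}.$$
To identify this bundle, take $n'$ large and consider, for $j=n$ and $j=n+r$, the exact sequences
\begin{equation}\label{seqs}
\begin{gathered}
0\to H^0(E[c](j))\to H^0(E[c](n'))\to E(n')/E(j)\to0,\\
0\to H^0(E^-(n'))\to H^0(E[c](n'))\to E[c]/E^-\to0 .
\end{gathered}
\end{equation}
They identify both $\det M_0$ and $\det M_1$, up to constant factors, with
$$\det(E[c]/E^-)=\cO(-p,\dots,-p).$$
For finite $c$, this line bundle has the frame
$$
\Omega(c)=\bigwedge_{\nu,j}\big(c_\nu\iota_\nu v''_{\nu j}+v''_{\nu j}\big),
$$
where $v''_{\nu j}$, $1\le j\le p$, is a basis of $Q''_\nu$. In this frame the $\Theta_i$ become polynomials $\tau_i(c)\in K[c]$, defined up to a common factor in $K^\times$. \emph{They are sections of $\cO(\mu p,\dots,\mu p)$ without common zeros on $(\PP^1_K)^b$.}

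\subsection{Growth at $s=\infty$}
For each $\nu$, choose $g_\nu\in k(Y)$ which is regular at all points over $z_1,\dots,z_b$ and acts on $E^+/E^-$ as the projector onto $Q'_\nu$. The next estimate is the key point of the proof.

\begin{Prop}\label{growth}
There is a constant $\gamma>0$, independent of $p$, with the following property. One can choose the common factor of the $\tau_i$, and a vector $\mathbf n\in\mathbb Z^b$, so that for $c\in(K^\times)^b$:
\begin{enumerate}
\item $\max_i|\tau_i(c)|=1$ if all $|c_\nu|=1$;
\item $\log|c^{-\mathbf n}\tau_i(c)|\leq\gamma R^2$ if $R$ is a positive integer and $-R\leq\log|c_\nu|\leq R$ for all $\nu$.
\end{enumerate}
\end{Prop}

\begin{proof}
Extend $E[c]$ and $E^\pm$ to sheaves $\cE[c]$ and $\cE^\pm$ on $\PP^1_{\mathfrak o}$, by requiring sections to have Gauss norm at most one along the special fiber. These sheaves are reflexive on a regular surface, so they are locally free.

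The operator $\sD$ maps $\cE[c]$ to $\cE[c](r)$ and reduces to $-aB$, which is irreducible. Hence Lemma \ref{kron} applies to the special fiber, with $\lambda=0$. In particular, the formation of (\ref{arrows}) commutes with reduction, and the reduction is semistable. So $\max_i|\Theta_i|=1$ when (\ref{arrows}) is written in $\mathfrak o$-bases.

Let $\cQ=H^0(\cE^+/\cE^-)$. This is an $\mathfrak o$-lattice in $E^+/E^-$. Its intersection with $E[c]/E^-$ is $\cQ[c]=H^0(\cE[c]/\cE^-)$. For $n'$ large, the sequences (\ref{seqs}) are exact over $\mathfrak o$ as well. Therefore
$$\max_i|\tau_i(c)|=\mathrm{const}\cdot\|\Omega(c)\|^\mu,$$
where the norm is the one defined by $\cQ$.

The functions $g_\nu$ have norm one, so they act on $\cQ$. The same holds for the analogous functions of the second branches. Thus $\cQ$ is the direct sum of its intersections with the spaces $Q'_\nu$ and $Q''_\nu$. Choose $\mathfrak o$-bases of these intersections such that $\iota_\nu v''_{\nu j}=s^{\alpha_{\nu j}}v'_{\nu j}$, with $\alpha_{\nu j}\in\mathbb Z$. After normalizing the $\tau_i$, we get
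\begin{equation}\label{normformula}
\log\max_i|\tau_i(c)|=\mu\sum_{\nu,j}\Big(\max\big(0,\alpha_{\nu j}+\log|c_\nu|\big)-\max(0,\alpha_{\nu j})\Big).
\end{equation}
This proves (1). For (2), we claim that
\begin{equation}\label{spread}
\#\{j:\ |\alpha_{\nu j}|<R\}\leq\kappa R .
\end{equation}

Consider the composition
\begin{equation}\label{hankel}
\cQ[1]\xrightarrow{\ g_\nu\ }\cQ\longrightarrow\cQ/\cQ[1].
\end{equation}
In the chosen bases, its nonzero elementary divisors are $\epsilon^{|\alpha_{\nu j}|}$. So the left side of (\ref{spread}) is the minimal number of generators of the image of (\ref{hankel}) modulo $\epsilon^R$.

By (\ref{exactdiag}), the matrix of $g_\nu$ on $V_0$ is $\Phi\,\Xi\,\Phi^{-1}$, where $\Xi$ is the diagonal matrix of the conjugates of $g_\nu$. The matrix $\Xi$ is independent of $s$ and has no poles over $z_\nu$. By Lemma \ref{wkb}, the first $R$ terms of the $\epsilon$-expansion of $g_\nu$ have poles of order at most $\kappa R$ at $z_\nu$.

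Now work in the stalk at $(z_\nu,\epsilon=0)$, where $\cE[1]=\cO^N$. Let $e\in(z-z_\nu)^{\kappa R}\cE[1]$. The first $R$ terms of the expansion send $e$ into $\cE[1]$. The remaining part of $g_\nu e$ is a section of $E^+$ of norm at most $|\epsilon|^R$, so it lies in $\epsilon^R\cE^+$. Hence the image of (\ref{hankel}) modulo $\epsilon^R$ is a quotient of $\cE[1]/(z-z_\nu)^{\kappa R}\cE[1]$. This module has $N\kappa R$ generators over $\mathfrak o$, which proves (\ref{spread}).

Put $\mathbf n_\nu=\mu\cdot\#\{j:\alpha_{\nu j}\geq0\}$, and subtract $\log|c_\nu|$ from each term of (\ref{normformula}) with $\alpha_{\nu j}\geq0$. The terms with $|\alpha_{\nu j}|\geq R$ then vanish, and every other term is at most $R$. Now (2) follows from (\ref{spread}).
\end{proof}

Since $k$ is infinite, a Laurent polynomial $\varphi=\sum\varphi_lc^l$ over $K$ satisfies
\begin{equation}\label{cauchy}
\max_l\big(\log|\varphi_l|+\langle l,\mathbf r\rangle\big)=\max_{\log|c_\nu|=\mathbf r_\nu}\log|\varphi(c)|,\qquad\mathbf r\in\mathbb Z^b,
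\end{equation}
where $c$ runs over $K$-points. In particular, the coefficients of the $\tau_i$ have norm at most one.

\subsection{Expansions at the points $c_h$}
Here we use that the lattices $E_h$ come from characteristic zero. Let $t=(t_1,\dots,t_b)$ be formal variables, and let $c_h(t)$ be the point with coordinates $c_{h,\nu}/(1-t_\nu)$. For $j\in\mathbb Z_{\geq0}^b$ put $|j|=\sum j_\nu$.

\begin{Prop}\label{local}
For every $H$ there is a constant $\kappa_H$ such that the following holds for all large $p$. There are a nonzero $\beta\in k[s]$ of degree at most $\kappa_H$, and units $\omega_h\in K[[t]]^\times$ for $0\leq h<H$, such that:
\begin{enumerate}
\item the coefficient of $t^j$ in $\omega_h(t)\,\tau_i(c_h(t))$ lies in $\beta^{-1-|j|}\varpi^{-N|j|}k[s]$;
\item the coefficient of $t^j$ in $\omega_h(t)$ has $\log$-norm at most $\kappa_H(1+|j|)$.
\end{enumerate}
\end{Prop}

\begin{proof}
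In characteristic zero, choose a splitting $E_h=\bigoplus\cO(d_l)e_l$ over $\Qb(s)$. By Section \ref{Eh}, it reduces to a splitting for large $p$. In the basis $e_l$, the spaces $M_0$ and $M_1$ consist of polynomial vectors with prescribed bounds on the degrees. The operator $\sD$ is the sum of $\epsilon a\partial$ and the reduction of a fixed polynomial matrix.

The matrix with columns $e_l$ is the reduction of a fixed element of $GL_N(\Qb(s)[z,1/a])$. The operator $g_\nu$ is a polynomial of degree less than $N$ in $C_p(s+h)/\varpi$, with coefficients in $k(z^p)$. Finally, $C_p(s+h)$ is a polynomial in $s$ of degree at most $p$. So, for suitable $\beta$ and $\kappa_H$, the matrix of $g_\nu$ in the basis $e_l$ belongs to
\begin{equation}\label{space}
X\otimes_k\Mat_N(k(z)),\qquad X=\{x\in\beta^{-1}\varpi^{-N}k[s]:\ \log|x|\leq\kappa_H\}.
\end{equation}

Use Corollary \ref{points} to view $E[c_h(t)]$ as a deformation of $E_h$. Its completion at a finite point $z_0$ is
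$$\Big(1-\sum_{\nu:\,z_\nu=z_0}t_\nu g_\nu\Big)^{-1}\widehat E_h.$$
Let $\mathsf P_\nu e$ be the principal part of $g_\nu e$ at $z_\nu$. If $e$ is a polynomial vector, then $(1-\sum t_\nu\mathsf P_\nu)^{-1}e$ is a section of the deformed lattice on the affine line, and its polynomial part is $e$. This identifies $M_0[[t]]$ and $M_1[[t]]$ with the corresponding spaces for the deformed lattice. The inverse map takes the polynomial part.

Taking principal or polynomial parts is an operation defined over $k$. In the resulting bases, the coefficient of $t^j$ in a map (\ref{arrows}) is therefore a sum of compositions of $|j|$ operators $\mathsf P_\nu$ with one fixed operator. Substitute these matrices into $\Theta_i$. By (\ref{space}), after enlarging $\beta$ and $\kappa_H$, the resulting series satisfy the bounds in both (1) and (2). They equal $\omega_h(t)\tau_i(c_h(t))$, where the unit $\omega_h$ accounts for the change of frame and does not depend on $i$.

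To bound $\omega_h$ itself, use Proposition \ref{growth}(1) to choose $i$ with $|\tau_i(c_h)|=1$. Then $\tau_i(c_h(t))$ is a unit of $\mathfrak o[[t]]$. Dividing by it gives (2).
\end{proof}

\section{The Periodicity Theorem}\label{sec5}

\subsection{Hilbert functions}
Let $\cP_A$ be the space of polynomials in $c_1,\dots,c_b$ of degree less than $A$ in each variable. For a set $Z$ of points, let $\sh_Z(A)$ be the dimension of the restriction of $\cP_A$ to $Z$.

\begin{Lem}\label{doubling}
For $b\geq1$ and $A\geq2$ there is $H$ with the following property. Any $H$ distinct points of the affine $b$-space, over any field, contain a nonempty subset $Z$ with $\sh_Z(3A)\geq2\,\sh_Z(A)$.
\end{Lem}

\begin{proof}
Suppose not. An ultraproduct of counterexamples gives an infinite set, over some field, in which every nonempty finite subset violates the inequality. We may assume that the field is algebraically closed. Let $V$ be an irreducible component of positive dimension of the Zariski closure of this set. The points of the set that lie on $V$ are dense in $V$. So some finite subset $Z$ of them has $\sh_Z=\sh_V$ at both $A$ and $3A$.

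By Hopf's lemma, nonzero finite-dimensional subspaces $U,U'$ of a domain over an algebraically closed field satisfy $\dim UU'\geq\dim U+\dim U'-1$. Hence $\sh_V(3A)\geq3\,\sh_V(A)-2$. Since $\sh_V(A)\geq2$, this is at least $2\,\sh_V(A)$, a contradiction.
\end{proof}

\subsection{The toric part of the obstruction}

\begin{Prop}\label{coincide}
There is $H$, depending only on the pencil, such that for all large $p$ satisfying (\ref{law}) two of the points $c_0,\dots,c_{H-1}$ coincide.
\end{Prop}

\begin{proof}
The number $b$ is at most the number of nodes, so we may treat each value of $b$ separately. The case $b=0$ is trivial. For $b\geq1$, choose an integer $A\geq2$ with
\begin{equation}\label{choiceA}
\frac{\mu A}{100\gamma}\geq Nb+1,
\end{equation}
and then choose $H$ by Lemma \ref{doubling}. Let $p$ be large in terms of these numbers. Suppose that $c_0,\dots,c_{H-1}$ are distinct, and let $Z$ be the subset given by the lemma.

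We keep $p$ fixed and let $T$ tend to infinity through powers of $p$. Below, $O(1)$ denotes quantities bounded independently of $T$. Put
$$D=\lceil 3AT/(\mu p)\rceil.$$
For large $p$ we have $D\leq T$.

\smallskip
\emph{The matrix.} The $\tau_i$ generate the ample line bundle $\cO(\mu p,\dots,\mu p)$. By Serre vanishing, there is $D_0$, independent of $T$, with the following property. The products $\varphi=c^{l}\,\tau_{i_1}\cdots\tau_{i_D}$, with $0\leq l_\nu\leq\mu pD_0$, span all polynomials of degree at most $\mu p(D_0+D)$ in each variable. In particular, their span contains $\cP_{3AT}$.

Let $\sM$ be the matrix whose rows are indexed by these products $\varphi$, and whose columns are indexed by pairs $(c_h,j)$ with $c_h\in Z$ and $0\leq j_\nu<T$. Its entry is the coefficient of $t^j$ in $\omega_h(t)^D\varphi(c_h(t))$. Up to multiplication by units, $\sM$ is the evaluation map to
$$
\prod_{c_h\in Z}K[c]\big/\big(c_1^T-c_{h,1}^T,\dots,c_b^T-c_{h,b}^T\big).
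$$
The monomials $c^j$ with $0\leq j_\nu<T$ form a basis of each factor. Also, $\cP_{AT}$ is the direct sum, over these $j$, of the spaces $c^j\cdot\{\phi(c^T):\phi\in\cP_A\}$. Frobenius preserves the rank of a matrix, so the image of $\cP_{AT}$ has dimension $T^b\sh_Z(A)$. The same holds with $3A$ in place of $A$. Therefore
$$
\varrho:=\operatorname{rank}\sM\geq2\,T^b\sh_Z(A).
$$
Let $\Delta\in K$ be a nonzero minor of $\sM$ of size $\varrho$.

\smallskip
\emph{Lower bound.} By Proposition \ref{local}(1), the entries of $\sM$ have a common denominator equal to $\beta^{D+bT}\varpi^{NbT}$ times a polynomial independent of $T$. A nonzero element of $k[s]$ has norm at least one. So
\begin{equation}\label{lower}
\varrho^{-1}\log|\Delta|\geq-NbpT-\kappa_H(b+1)T+O(1).
\end{equation}

\smallskip
\emph{Upper bound.} Write $\varphi=c^{D\mathbf n}\sum_l\varphi_lc^l$. All $\varphi_l$ have norm at most one. Split the sum into the terms with $\max_\nu|l_\nu|<AT/2$ and the remaining terms. This gives a decomposition $\sM=\sM'+\sM''$.

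The terms of the first kind lie in a fixed monomial multiple of $\cP_{AT}$. Hence
$$\operatorname{rank}\sM'\leq T^b\sh_Z(A)\leq\varrho/2.$$
For the terms of the second kind, apply Proposition \ref{growth}(2) and (\ref{cauchy}) with $R=\lfloor\mu p/(12\gamma)\rfloor$. We obtain
$$
\log|\varphi_l|\leq\gamma DR^2-\frac{RAT}{2}+O(1)\leq-\frac{RAT}{4}+O(1)\leq-\frac{\mu pAT}{50\gamma}+O(1).
$$

Since $|c_{h,\nu}|=1$, every Laurent monomial in $c_h(t)$ lies in $\mathfrak o[[t]]$. By Proposition \ref{local}(2), the relevant coefficients of $\omega_h^D$ have $\log$-norm at most $\kappa_H(b+1)T$. Now expand $\Delta$ by multilinearity in the rows. A nonzero term takes at least half of its rows from $\sM''$. Thus
\begin{equation}\label{upper}
\varrho^{-1}\log|\Delta|\leq\kappa_H(b+1)T-\frac{\mu pAT}{100\gamma}+O(1).
\end{equation}

\smallskip
Compare (\ref{lower}) with (\ref{upper}), divide by $pT$, and let $T\to\infty$. The result is
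$$
\frac{\mu A}{100\gamma}\leq Nb+\frac{2\kappa_H(b+1)}{p}.
$$
For large $p$ this contradicts (\ref{choiceA}).
\end{proof}

\subsection{Return to characteristic zero}

\begin{proof}[Proof of Theorem \ref{oneprime}]
Take $H$ as in Proposition \ref{coincide}, and put $n_0=2H\max|\rho|$, where $\rho$ runs over the eigenvalues of all $R_i$. For $0\leq h<h'<H$, consider the equation
\begin{equation}\label{linear}
\nabla(s+h')\circ\mathsf S=\mathsf S\circ\nabla(s+h)
\end{equation}
for a matrix $\mathsf S$ whose only poles are at the $a_i$ and have order at most $n_0$. This is a finite homogeneous linear system over $\Qb(s)$. If it has no nonzero solution, then some maximal minor is nonzero, and the same remains true modulo all large $p$.

Choose $p_0$ so large that this applies to all these systems and that Proposition \ref{coincide} holds for $p>p_0$. Suppose that (\ref{law}) holds at a prime with $p>p_0$. By Proposition \ref{coincide} and Corollary \ref{points}, we have $E_h\cong E_{h'}$ as bundles with connection, for some $h<h'<H$. Such an isomorphism is a nonzero solution of (\ref{linear}) modulo $p$. Hence (\ref{linear}) has a nonzero solution in characteristic zero. It is invertible by Lemma \ref{irred}. Replacing $s$ by $s-h$ gives (\ref{shift}).
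\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a)$\Rightarrow$(b). By Theorem \ref{wkbthm}, the form $\theta\,dz$ is the logarithmic differential of an algebraic function. Taking the norm of this function to $\Sigma$ gives the hypothesis of Theorem \ref{oneprime}.

(b)$\Rightarrow$(a). This is \cite[Theorem 3.3]{EV2}, applied to $\nabla(ms)$.

The equivalence of (b) and (c) is essentially in \cite{EV1}, and we recall the argument. The traces of the monodromy are entire functions of $s$ of exponential type. Under (b) they have period $m$, so they are Laurent polynomials in $e^{2\pi is/m}$.

Conversely, assume (c) and give $s$ a transcendental complex value. By Lemma \ref{irred} and the Riemann--Hilbert correspondence, the monodromy representations of $\nabla(s)$ and $\nabla(s+m)$ are irreducible. They have the same character, so they are isomorphic. Thus (\ref{shift}) has a nonzero solution with entries in $\mathbb C[z,1/a]$. By linearity it has one over $\Qb(s)$, which is invertible by Lemma \ref{irred}.
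\end{proof}

\subsection{Consequences}\label{conseq}

\begin{Cor}
Suppose that a nodal Fuchsian pencil is isospectral at almost all primes. Then there is $m\geq1$ such that, for every $s\in m\mathbb Z$, the connection $\nabla(s)$ has unipotent monodromy and a nonzero rational solution.
\end{Cor}

\begin{proof}
By Theorem \ref{main}(c), the monodromy has the same character as that of the trivial connection $\nabla(0)$. So its semisimplification is trivial. An invariant vector gives a single-valued solution, which is rational because the singularities are regular.
\end{proof}

In rank two, (\ref{law}) can be replaced by the nilpotence condition that appears in the Bombieri--Dwork conjecture.

\begin{Cor}
A nodal Fuchsian pencil with $R_i\in\Mat_2(\mathbb Q)$ is periodic if and only if, at almost all primes, $C_p(s)$ is nilpotent for every $s\in\mathbb F_p$.
\end{Cor}

\begin{proof}
Equation (\ref{law}) implies nilpotence, so by Theorem \ref{main} it suffices to prove the converse implication. Since the $R_i$ are rational, we have $\partial^{p-1}B=-B^{(1)}$. Hence
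$$\tr C_p(s)=(s-s^p)\tr B^{(1)},\qquad C_p(s)=sB^{(1)}+O(s^2).$$
By (\ref{diagcurv}), the polynomial $\det C_p(s)-(s-s^p)^2\det B^{(1)}$ has degree at most $p+1$ in $s$. It vanishes on $\mathbb F_p^\times$, and to third order at $s=0$. So it has at least $p+2$ zeros, and it vanishes identically.
\end{proof}

Quantum connections in several K\"ahler variables have the form $d-s\sum R_i\,d\log F_i$, where the $F_i$ are polynomials.

\begin{Cor}
Let $\nabla(s)=d-s\sum R_i\,d\log F_i$ be defined over $\Qb$ and flat for all $s$. Suppose that its restriction to some line over $\Qb$, transverse to the polar divisor in projective space, is a nodal Fuchsian pencil which is isospectral at almost all primes. Then $\nabla(s)$ has a shift operator which is rational in $s$ and in all the variables.
\end{Cor}

\begin{proof}
By Zariski's theorem, the fundamental group of the punctured line surjects onto that of the complement of the divisor. So, by Theorem \ref{main}, the monodromy representations of $\nabla(s)$ and $\nabla(s+m)$ are isomorphic for general $s$. A family with regular singularities and periodic monodromy is periodic by \cite[Theorem 4.1]{EV1}.
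\end{proof}

\begin{Rem}\label{limits}
Irreducibility of $\Sigma$ is used to obtain semistability at $s=\infty$ in Proposition \ref{growth}. The assumption on the singularities ensures that the gluing parameters form a torus. At a cusp or a tacnode there are also additive parameters, and we do not have an analog of Proposition \ref{growth} for them. Whether (a) implies (b) for every irreducible spectral curve remains open; in that generality we have only Theorem \ref{wkbthm}. We also do not show that the pencils of Theorem \ref{main} are of geometric origin at rational $s$, as the Bombieri--Dwork conjecture predicts.
\end{Rem}

\begin{thebibliography}{BMR}

\bibitem[AK]{AK} L. \'Alvarez-C\'onsul and A. King, \emph{A functorial construction of moduli of sheaves}, Invent. Math. \textbf{168} (2007).

\bibitem[An]{An} Y. Andr\'e, \emph{Sur la conjecture des $p$-courbures de Grothendieck--Katz et un probl\`eme de Dwork}, in Geometric Aspects of Dwork Theory, de Gruyter, 2004.

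\bibitem[BB]{BB} R. Bezrukavnikov and A. Braverman, \emph{Geometric Langlands correspondence for $D$-modules in prime characteristic: the $GL(n)$ case}, Pure Appl. Math. Q. \textbf{3} (2007).

\bibitem[BMR]{BMR} R. Bezrukavnikov, I. Mirkovi\'c and D. Rumynin, \emph{Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. \textbf{167} (2008).

\bibitem[Bo]{Bo} J.-B. Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES \textbf{93} (2001), 161--221.

\bibitem[BMO]{BMO} A. Braverman, D. Maulik and A. Okounkov, \emph{Quantum cohomology of the Springer resolution}, Adv. Math. \textbf{227} (2011).

\bibitem[CC]{CC} D. V. Chudnovsky and G. V. Chudnovsky, \emph{Applications of Pad\'e approximations to the Grothendieck conjecture on linear differential equations}, Lecture Notes in Math. \textbf{1135} (1985), 52--100.

\bibitem[Do]{Do} C. Dodd, \emph{The $p$-cycle of holonomic $D$-modules and quantization of exact algebraic Lagrangians}, arXiv:1510.05734.

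\bibitem[EG]{EG} H. Esnault and M. Groechenig, \emph{The Grothendieck--Katz conjecture for privileged local systems}, arXiv:2606.16873.

\bibitem[EV1]{EV1} P. Etingof and A. Varchenko, \emph{Periodic and quasi-motivic pencils of flat connections}, arXiv:2401.00636.

\bibitem[EV2]{EV2} P. Etingof and A. Varchenko, \emph{$p$-curvature of periodic pencils of flat connections}, arXiv:2401.05652.

\bibitem[Gr]{Gr} M. Groechenig, \emph{Moduli of flat connections in positive characteristic}, Math. Res. Lett. \textbf{23} (2016).

\bibitem[Ka1]{Ka1} N. Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. \textbf{18} (1972).

\bibitem[Ka2]{Ka2} N. Katz, \emph{Rigid Local Systems}, Ann. of Math. Studies \textbf{139}, 1996.

\bibitem[Ki]{Ki} A. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. \textbf{45} (1994).

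\bibitem[Ko]{Ko} M. Kontsevich, \emph{Holonomic $D$-modules and positive characteristic}, Jpn. J. Math. \textbf{4} (2009).

\bibitem[KS]{KS} P. Koroteev and A. Smirnov, \emph{Quantum K-theory of quiver varieties at roots of unity}, arXiv:2412.19383.

\bibitem[La]{La} M. Laurent, \emph{Linear forms in two logarithms and interpolation determinants}, Acta Arith. \textbf{66} (1994).

\bibitem[Lee]{Lee} J. H. Lee, \emph{Quantum Steenrod operations of symplectic resolutions}, arXiv:2312.02100.

\bibitem[MO]{MO} D. Maulik and A. Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque \textbf{408} (2019).

\bibitem[TV]{TV} V. Tarasov and A. Varchenko, \emph{Eigenvectors and eigenvalues of $p$-curvature operators for KZ-type differential connections}, arXiv:2609.25269.

\bibitem[Zh]{Zh} S. Zhang, \emph{Admissible pairing on a curve}, Invent. Math. \textbf{112} (1993).

\end{thebibliography}

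\end{document}
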